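\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\theoremstyle{definition}
\newtheorem{DefIntro}[ThmIntro]{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\KX}{K_0(\cC,\mathbb{E}_{\cX},\mathfrak{s}_{\cX})}
\newcommand{\spl}{\mathrm{sp}}
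\newcommand{\indx}{\operatorname{index}_{\cX}}
\DeclareMathOperator{\rmod}{mod}
\DeclareMathOperator{\rMod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\begin{document}

\title{A short proof of the additivity formula for the index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fedele, J{\o}rgensen and Shah attached an index to each contravariantly finite, additive subcategory of a triangulated category, and showed that its failure to be additive on a triangle is measured by the Grothendieck class of a finitely presented module.

We give a short proof of this theorem using one instance of the octahedral axiom and the Yoneda lemma. The triangulated category need not be idempotent complete.
\end{abstract}

\maketitle

\section{Introduction}

The index of Palu \cite{Palu} supplies the exponents in the cluster character of a $2$-Calabi--Yau triangulated category. It is not additive on all triangles, but the discrepancy depends only on a module over the chosen cluster tilting subcategory; see \cite[Prop.~2.2]{Palu}.

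Fedele, J{\o}rgensen and Shah \cite{FJS} proved that this remains true when the cluster tilting subcategory is replaced by any contravariantly finite, additive subcategory. The purpose of this note is to give a simpler proof of their additivity theorem. Their results on completed discrete cluster categories do not depend on that theorem and are not considered here.

\subsection{The index}

Let $\cC$ be a skeletally small triangulated category with suspension $\Sigma$ and split Grothendieck group $K_0^{\spl}(\cC)$. The following definition is \cite[Def.~A]{FJS}, and goes back to \cite{PPPP} and \cite{JS}.

\begin{DefIntro}\label{def:A}
For an additive subcategory $\cX\subseteq\cC$, let $\KX$ be the quotient of $K_0^{\spl}(\cC)$ by the elements $[A]^{\spl}-[B]^{\spl}+[C]^{\spl}$, where
\begin{equation}\label{eqn:triangle}
A\xrightarrow{\;a\;}B\xrightarrow{\;b\;}C\xrightarrow{\;c\;}\Sigma A
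\end{equation}
runs through the triangles such that $\cC(X,c)=0$ for all $X\in\cX$. The \emph{index} $\indx(C)$ of an object $C$ is its class $[C]_{\cX}$ in this quotient.
\end{DefIntro}

The notation refers to an extriangulated structure on $\cC$, which we will not need.

\subsection{Additivity up to an error term}

Write $\rmod\cX$ for the category of finitely presented $\cX$-modules, and $\Y_{\cX}$ for the functor $C\mapsto\cC(-,C)|_{\cX}$. We prove the following two results. For idempotent complete $\cC$, they are \cite[Thms.~F and G]{FJS}.

\begin{ThmIntro}[=Theorem~\ref{thm:main}]\label{thm:B}
Suppose $\cX$ is a contravariantly finite, additive subcategory of a skeletally small triangulated category $\cC$. Then a unique group homomorphism
\[
\theta_{\cX}\colon K_0(\rmod\cX)\to\KX
\]
satisfies
\[
\indx(A)-\indx(B)+\indx(C)=\theta_{\cX}\big([\Img\Y_{\cX}c]\big)
\]
for every triangle \eqref{eqn:triangle} in $\cC$.
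\end{ThmIntro}

\begin{ThmIntro}[=Corollary~\ref{cor:split}]\label{thm:C}
Suppose $\cC$ is a skeletally small triangulated category. Then a unique group homomorphism $\theta_{\cC}\colon K_0(\rmod\cC)\to K_0^{\spl}(\cC)$ satisfies
\[
[A]^{\spl}-[B]^{\spl}+[C]^{\spl}=\theta_{\cC}\big([\Img\Y_{\cC}c]\big)
\]
for every triangle \eqref{eqn:triangle} in $\cC$.
\end{ThmIntro}

\subsection{Comparison with earlier work}

For rigid $\cX$, Theorem~\ref{thm:B} is due to J{\o}rgensen--Shah \cite[Thm.~A]{JS}. Ogawa--Shah \cite{OS} recovered that case from the localisation theory of extriangulated categories.

The general case is proved in \cite{FJS} in two stages. The first is Theorem~\ref{thm:C}, for which methods of Conde--Gorsky--Marks--Zvonareva \cite[Sec.~3]{CGMZ} are adapted. There, $\theta_{\cC}$ is well defined by the injectivity of representable functors in $\rmod\cC$ and a generalised Schanuel lemma. It is additive by the Horseshoe Lemma, the $3\times3$ lemma for triangles and repeated use of the Nine Lemma. The second stage realises $\rmod\cX$ as a Serre quotient of $\rmod\cC$ and descends along the localisation sequence of Grothendieck groups. The same two stages are used for $d$-exact categories in \cite{FJS2}.

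Our proof uses none of these tools, and Theorem~\ref{thm:C} becomes the special case $\cX=\cC$. Let $e(b)$ denote the left hand side of the formula in Theorem~\ref{thm:B}. If $p$ is the homotopy pullback of $b$ along a morphism $g\colon D\to C$, and $r=(b\;\;g)\colon B\oplus D\to C$, then
\begin{equation}\label{eqn:intro}
e(b)=e(p)+e(r).
\end{equation}
The modules attached to $p$ and $r$ are the image and the cokernel of the map $\Y_{\cX}D\to\Coker\Y_{\cX}b$ induced by $g$. The cases where this map is zero or an epimorphism show that $\theta_{\cX}$ is well defined. The general case shows that it is additive.

Homotopy pullbacks are standard; see \cite[Sec.~1.4]{Neeman}. Splitting a relation into two as in \eqref{eqn:intro} is also a known device in work on Auslander--Reiten relations in Grothendieck groups, a subject treated in \cite{XZ,ZZ}. The closest statement we know is the pushout version of Zhou--Zhu \cite[Lem.~2.2]{ZhouZhu}, which is used in \cite[Lem.~3.2]{ZhouZhu} to remove a simple quotient from a defect functor. Comparing two presentations by adjoining one to the other, as we do in Lemma~\ref{lem:invariance}, is familiar from the theory of Fitting ideals. Our contribution is the observation that \eqref{eqn:intro}, applied directly in $\KX$, proves all of Theorem~\ref{thm:B}.

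\subsection{Conventions}

Subcategories are full. As in \cite{FJS}, additive subcategories are closed under isomorphisms, finite direct sums and summands. A \emph{triangle} always means a distinguished triangle.

\section{The module category of a subcategory}

In this section, we fix notation and record two elementary facts about modules. The following is assumed from now on.

\begin{setup}\label{setup}
The category $\cC$ is skeletally small and triangulated, and $\cX\subseteq\cC$ is an additive subcategory which is \emph{contravariantly finite}. That is, each $C\in\cC$ has a \emph{right $\cX$-approximation}: a morphism $X\to C$ with $X\in\cX$ through which every morphism from an object of $\cX$ to $C$ factors.
\end{setup}

\begin{notation}\label{notation}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We write $\rMod\cX$ for the abelian category of additive functors from $\cX^{\mathrm{op}}$ to abelian groups. Kernels, images and cokernels are taken in $\rMod\cX$, so they are computed objectwise.

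\item We abbreviate $\Y_{\cX}\colon\cC\to\rMod\cX$ to $\Y$. It sends triangles to long exact sequences, and it sends right $\cX$-approximations to epimorphisms.

\item For a morphism $b$ in $\cC$, put $\M_b\coloneqq\Coker\Y b$. Any triangle \eqref{eqn:triangle} gives
\begin{equation}\label{eqn:image}
\M_b\cong\Img\Y c.
\end{equation}

\item The subcategory $\rmod\cX\subseteq\rMod\cX$ consists of the \emph{finitely presented} modules, that is, the cokernels of morphisms $\Y X_1\to\Y X_0$ with $X_0,X_1\in\cX$. The group $K_0(\rmod\cX)$ is generated by their isomorphism classes, with a relation $[\M]=[\M']+[\M'']$ for each exact sequence $0\to\M'\to\M\to\M''\to0$ of finitely presented modules.
\end{enumerate}
\end{notation}

The category $\cX$ has weak kernels: take a weak kernel in $\cC$ and precompose with a right $\cX$-approximation. Hence $\rmod\cX$ is abelian and its inclusion into $\rMod\cX$ is exact; see \cite[Sec.~2.1]{Krause}. So $K_0(\rmod\cX)$ is the usual Grothendieck group of an abelian category. We make no other use of this fact.

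\begin{lem}\label{lem:lift}
Let $C\in\cC$ and $X\in\cX$. If $q\colon\Y C\to\M$ is an epimorphism, then every morphism $\varphi\colon\Y X\to\M$ equals $q\circ\Y g$ for some $g\colon X\to C$.
\end{lem}

\begin{proof}
Choose $g\in\cC(X,C)$ with $q_X(g)=\varphi_X(\mathrm{id}_X)$. Then $q\circ\Y g$ and $\varphi$ agree on $\mathrm{id}_X$, so they are equal by the Yoneda lemma.
\end{proof}

\begin{lem}\label{lem:fp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{fp1} Every $\M\in\rmod\cX$ is isomorphic to $\M_b$ for some morphism $b$ in $\cC$.
\item\label{fp2} For every morphism $b$ in $\cC$, we have $\M_b\in\rmod\cX$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{fp1} By the Yoneda lemma, each morphism $\Y X_1\to\Y X_0$ with $X_0,X_1\in\cX$ has the form $\Y b$.

\ref{fp2} Complete $b$ to a triangle \eqref{eqn:triangle}. Choose a right $\cX$-approximation $x\colon X_0\to C$, a triangle $W\to X_0\xrightarrow{cx}\Sigma A\to\Sigma W$, and a right $\cX$-approximation $X_1\to W$. Then $\Y X_1\to\Y X_0\to\Img\Y(cx)\to0$ is exact, and $\Img\Y(cx)=\Img\Y c\cong\M_b$.
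\end{proof}

\section{The additivity formula}

In this section, we prove Theorem~\ref{thm:B} via two lemmas and deduce Theorem~\ref{thm:C}.

\subsection{Splitting the error term}

\begin{defn}
The \emph{error term} of a morphism $b\colon B\to C$ is
\[
e(b)\coloneqq[A]_{\cX}-[B]_{\cX}+[C]_{\cX}\in\KX,
\]
where \eqref{eqn:triangle} is any triangle containing $b$.
\end{defn}

Since $b$ determines $A$ up to isomorphism, $e(b)$ is independent of the triangle. It is also unchanged when $b$ is composed with an isomorphism. By \eqref{eqn:image} and the relations in Definition~\ref{def:A},
\begin{equation}\label{eqn:vanishing}
\M_b=0\quad\Longrightarrow\quad e(b)=0.
\end{equation}

\begin{lem}\label{lem:splitting}
Let $b\colon B\to C$ and $g\colon D\to C$ be morphisms in $\cC$, and let
\[
\Y B\xrightarrow{\;\Y b\;}\Y C\xrightarrow{\;q\;}\M\longrightarrow0
\]
be exact. Put $\varphi\coloneqq q\circ\Y g$ and $r\coloneqq(b\;\;g)\colon B\oplus D\to C$. There is a morphism $p\colon P\to D$ such that:
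\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{s1} $e(b)=e(p)+e(r)$;
\item\label{s2} $\Img\Y p=\Ker\varphi$, and hence $\M_p\cong\Img\varphi$; and
\item\label{s3} $\M_r\cong\Coker\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
Complete $b$ to a triangle \eqref{eqn:triangle}, and complete $r$ to a triangle
\begin{equation}\label{eqn:r}
P\xrightarrow{\;w\;}B\oplus D\xrightarrow{\;r\;}C\longrightarrow\Sigma P.
\end{equation}
Let $\iota\colon B\to B\oplus D$ and $\pi\colon B\oplus D\to D$ be the canonical morphisms, and put $p\coloneqq\pi w$.

\ref{s1} The octahedral axiom for the composition $b=r\iota$ gives a commutative diagram
\[
\begin{tikzcd}[column sep=1.4cm]
B \arrow{r}{\iota}\arrow[equal]{d}
 & B\oplus D \arrow{r}{\pi}\arrow{d}{r}
 & D \arrow{r}{0}\arrow{d}
 & \Sigma B \arrow[equal]{d}\\
B \arrow{r}{b}
 & C \arrow{r}{c}\arrow{d}
 & \Sigma A \arrow{r}{-\Sigma a}\arrow{d}
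 & \Sigma B\\
 & \Sigma P \arrow[equal]{r}\arrow{d}{-\Sigma w}
 & \Sigma P \arrow{d}{-\Sigma p}
 & \\
 & \Sigma(B\oplus D) \arrow{r}{\Sigma\pi}
 & \Sigma D
 &
\end{tikzcd}
\]
whose third column is a triangle. Rotating it backwards twice yields a triangle $A\to P\xrightarrow{p}D\to\Sigma A$. Together with \eqref{eqn:r}, this shows
\[
e(p)+e(r)=\big([A]_{\cX}-[P]_{\cX}+[D]_{\cX}\big)+\big([P]_{\cX}-[B]_{\cX}-[D]_{\cX}+[C]_{\cX}\big)=e(b).
\]

\ref{s2} Let $d\colon X\to D$ with $X\in\cX$. Then $\varphi_X(d)=0$ if and only if $gd$ factors through $b$, that is, if and only if $r\binom{x}{d}=0$ for some $x\colon X\to B$. By \eqref{eqn:r}, this holds if and only if $\binom{x}{d}$ factors through $w$ for some $x$, which says exactly that $d$ factors through $p$.

\ref{s3} We have $\Img\Y r=\Img\Y b+\Img\Y g=q^{-1}(\Img\varphi)$, so $q$ induces an isomorphism $\M_r\cong\M/\Img\varphi$.
\end{proof}

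\subsection{The homomorphism \texorpdfstring{$\theta_{\cX}$}{thetaX}}

\begin{lem}\label{lem:invariance}
If $b\colon B\to C$ and $b'\colon B'\to C'$ have $\M_b\cong\M_{b'}$, then $e(b)=e(b')$.
\end{lem}

\begin{proof}
Suppose first that $C=C'$ and $\Img\Y b=\Img\Y b'$. Apply Lemma~\ref{lem:splitting} with $g=b'$. Then $\varphi=0$, so $\M_p=0$, and \eqref{eqn:vanishing} gives $e(b)=e\big((b\;\;b')\big)$. By symmetry, $e(b')=e\big((b'\;\;b)\big)$. The morphisms $(b\;\;b')$ and $(b'\;\;b)$ differ by the isomorphism $B\oplus B'\cong B'\oplus B$, so $e(b)=e(b')$.

In general, choose cokernels $q\colon\Y C\to\M$ of $\Y b$ and $q'\colon\Y C'\to\M$ of $\Y b'$ with the same target. Since $\M$ is finitely presented by Lemma~\ref{lem:fp}\ref{fp2}, there is an epimorphism $\varphi\colon\Y X\to\M$ with $X\in\cX$. Lemma~\ref{lem:lift} provides $g\colon X\to C$ and $g'\colon X\to C'$ with
\[
q\circ\Y g=\varphi=q'\circ\Y g'.
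\]
Apply Lemma~\ref{lem:splitting} to $(b,g)$ and to $(b',g')$. As $\Coker\varphi=0$, the terms $e(r)$ and $e(r')$ vanish by \eqref{eqn:vanishing}. We obtain morphisms $p$ and $p'$, both with target $X$, such that
\[
e(b)=e(p),\qquad e(b')=e(p')\qquad\text{and}\qquad\Img\Y p=\Ker\varphi=\Img\Y p'.
\]
The first paragraph shows that $e(p)=e(p')$.
\end{proof}

\begin{thm}[=Theorem~\ref{thm:B}]\label{thm:main}
There is a unique group homomorphism $\theta_{\cX}\colon K_0(\rmod\cX)\to\KX$ such that every triangle \eqref{eqn:triangle} satisfies
\[
\theta_{\cX}\big([\Img\Y c]\big)=\indx(A)-\indx(B)+\indx(C).
\]
\end{thm}

\begin{proof}
By \eqref{eqn:image}, the requirement is that $\theta_{\cX}([\M_b])=e(b)$ for every morphism $b$. By Lemmas~\ref{lem:fp} and \ref{lem:invariance}, this defines a unique function on the isomorphism classes of $\rmod\cX$. It remains to check that the function is additive on each exact sequence
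\[
0\longrightarrow\M'\longrightarrow\M\longrightarrow\M''\longrightarrow0
\]
of finitely presented modules.

Choose $b\colon B\to C$ such that $\Y b$ has a cokernel $q\colon\Y C\to\M$. Choose an epimorphism $\Y X\to\M'$ with $X\in\cX$, and let $\varphi$ be its composition with $\M'\to\M$. By Lemma~\ref{lem:lift}, we have $\varphi=q\circ\Y g$ for some $g\colon X\to C$. Now Lemma~\ref{lem:splitting} gives morphisms $p$ and $r$ with
\[
\M_p\cong\Img\varphi\cong\M',\qquad\M_r\cong\Coker\varphi\cong\M''\qquad\text{and}\qquad e(b)=e(p)+e(r),
\]
which is the required additivity.
\end{proof}

\begin{cor}[=Theorem~\ref{thm:C}]\label{cor:split}
There is a unique group homomorphism $\theta_{\cC}\colon K_0(\rmod\cC)\to K_0^{\spl}(\cC)$ such that every triangle \eqref{eqn:triangle} satisfies
\[
\theta_{\cC}\big([\Img\Y_{\cC}c]\big)=[A]^{\spl}-[B]^{\spl}+[C]^{\spl}.
\]
\end{cor}

\begin{proof}
Take $\cX=\cC$, for which identities are right approximations. A triangle \eqref{eqn:triangle} with $\cC(C,c)=0$ has $c=0$, and hence $B\cong A\oplus C$. So Definition~\ref{def:A} imposes no relations on $K_0^{\spl}(\cC)$, and Theorem~\ref{thm:main} gives the claim.
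\end{proof}

\begin{rem}
Contravariant finiteness entered the proof only through Lemma~\ref{lem:fp}\ref{fp2}. For an arbitrary additive subcategory $\cX$, define $K_0(\rmod\cX)$ as in Notation~\ref{notation}. Then the proof of Lemma~\ref{lem:invariance} applies unchanged whenever $\M_b$ is finitely presented. Hence $\theta_{\cX}$ still exists, and the formula of Theorem~\ref{thm:main} holds for each triangle such that $\Img\Y c$ is finitely presented.
\end{rem}

\end{document}
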